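\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cinfty}{C^{\infty}}
\newcommand{\oinfty}{\otimes^{\infty}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Mfd}{\mathsf{Mfd}}
\newcommand{\shv}{\mathsf{Shv}}
\newcommand{\spec}{\mathsf{Spec}\,}
\newcommand{\daff}{\mathsf{d}C^{\infty}\mathsf{Aff}}
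\newcommand{\dstack}{\mathsf{d}C^{\infty}\mathsf{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator*{\colim}{colim}

\title{A Short Proof of Elliptic Representability\\ in Derived $\cinfty$-Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{2}
\maketitle

\begin{abstract}
We give a short proof of Steffens' theorem that the derived stack of solutions of a proper family of nonlinear elliptic equations, over any smooth stack, is relatively representable by quasi-smooth derived $\cinfty$-schemes locally of finite presentation. An argument with local rings shows that a map between open substacks of stacks of sections is an equivalence as soon as it is bijective on ordinary smooth families. Kuranishi's change of coordinates is therefore an equivalence of derived stacks, and the local model of the solution stack can be read off from it. The analysis takes place in a single pair of Hilbert spaces, and regularity is deduced from the inverse function theorem.
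\end{abstract}

\tableofcontents

\section{Introduction}
The set of solutions of a nonlinear elliptic equation on a compact manifold is locally the zero set of a smooth map between finite dimensional spaces. The \emph{elliptic representability theorem} of Steffens \cite{Ste24} says that these local models also classify the families of solutions parametrized by derived $\cinfty$-schemes. In this paper we reprove the theorem with two aims.
\begin{enumerate}[$(1)$]
\item Reduce the passage from smooth to derived families to one statement about local rings.
\item Reduce the nonlinear analysis, regularity included, to the inverse function theorem at one fixed Sobolev exponent.
\end{enumerate}
We recall the setting; precise definitions are in Section \ref{sec:problems}. Let $M\rightarrow S$ be a family of manifolds over a smooth stack. A family of submersions $Y\rightarrow M$ has a derived stack $\Res_{M/S}(Y)\rightarrow S$ of fibrewise sections. A \emph{differential moduli problem} $\E$ consists of three such families $X,Y_1,Y_2$ and two families $P_1,P_2$ of nonlinear differential operators of order $k$. Its solution stack is the pullback
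\begin{equation}\label{eq:sol}
\begin{tikzcd}
\Sol(\E)\ar[d]\ar[r] & \Res_{M/S}(Y_1)\ar[d,"P_1"]\\
\Res_{M/S}(Y_2)\ar[r,"P_2"] & \Res_{M/S}(X)
\end{tikzcd}
\end{equation}
of derived $\cinfty$-stacks. The problem is \emph{elliptic} if the difference of the linearizations of $P_1$ and $P_2$ is elliptic at every solution.

\begin{thm}[Relative elliptic representability, \cite{Ste24}]\label{thm:main}
Suppose that $\E$ is an elliptic moduli problem over a proper family of manifolds $M\rightarrow S$, where $S$ is any smooth stack. Let $Z\rightarrow S$ be a map from an affine derived $\cinfty$-scheme. Then $Z\times_S\Sol(\E)$ is a derived $\cinfty$-scheme, and it is locally equivalent over $Z$ to the derived zero locus of a map from an open subscheme of $Z\times\R^n$ to $\R^m$. In particular, $\Sol(\E)\rightarrow S$ is representable by quasi-smooth derived $\cinfty$-schemes locally of finite presentation.
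\end{thm}

\begin{rmk}[Relation to other work]
The closest earlier arguments are the proof in \cite{Ste24} and the independent one that Pardon outlines for pseudo-holomorphic curves in \cite{Par24a} (see also the book in progress \cite{Par24b}). Both have three parts. The stack of sections of a submersion is shown to be left Kan extended from manifolds. The operator, after an obstruction space has been added, is shown to be a submersion of smooth stacks. Finally, Kan extension is shown to preserve pullbacks along such maps. Steffens does this using convenient manifolds, a theory of stacky \'etale and submersive maps, local additions compatible with a submersion, and a tower of Sobolev spaces controlled by nonlinear elliptic regularity. Pardon uses a criterion for Kan extension in terms of cosifted limits, and obtains smoothness from Newton--Picard iteration followed by an induction over tangent moduli problems. More recently, Savage \cite{Sav26} has approached solution stacks through an Artin--Lurie type theorem. Her conclusion is different, since the representing object lies in a larger category of derived $\cinfty$-bornological affines.

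Several of our ideas are borrowed. That stacks of sections interact well with sifted colimits of rings is used by both Steffens and Pardon, and Definition \ref{defn:germinal} is a stalkwise relative of Pardon's criterion. The change of coordinates $\Phi$ below is the classical one of Lyapunov--Schmidt and Kuranishi \cite{Kur65}, and linear projections also serve as coordinates in \cite{Par24a}. Lemma \ref{lem:regularity} is an instance of Angenent's parameter trick \cite{Ang90}, which was localized by Escher--Pr\"uss--Simonett \cite{EPS03} and carried over to manifolds by Shao \cite{Sha13}. Our contribution is the shorter route: the localization argument of Proposition \ref{prop:sections}, and the use of Corollary \ref{cor:principle} to invert $\Phi$ directly among derived stacks.
\end{rmk}

\subsubsection{A sketch of the proof}
Near a solution, the problem takes the form $P_s(u)=0$, where $u$ and $P_s(u)$ are sections of vector bundles $F$ and $E$ over a compact manifold $N$. Choose point evaluations $\lambda:\Gamma(F)\rightarrow\R^n$ that are coordinates on the kernel of the linearization, and a complement $\iota:\R^m\rightarrow\Gamma(E)$ to its image. The formula
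\[ \Phi(s,u,c)=(s,\ \lambda u,\ P_s(u)-\iota c) \]
defines a map of derived stacks. Suppose that $\Phi$ is an equivalence near the given solution. Then the equation $P_s(u)=\iota c$ cuts out an open subset of $S\times\R^n$, and the solution stack is the derived zero locus of the function $c$ on that subset.

So the whole task is to invert one map. On families parametrized by manifolds, the inverse function theorem does this. For derived families it suffices to look at stalks. The stalk of a stack of sections at a point of a derived scheme depends only on the local ring there, and it commutes with sifted colimits of local rings; both facts become evident after localizing at the maximal ideals of $\cinfty(N)$. Every local ring is a sifted colimit of rings of germs of smooth functions, so we are back in the case of manifolds.

\begin{rmk}
Since we invert a map instead of comparing two pullbacks, we need no theory of submersions between stacks of sections. We also need no comparison theorem for sections of nonlinear submersions, no structure theory for derived jet stacks, no Sobolev tower and no bootstrapping. From \cite{Ste24} we take only the definitions required to state the theorem. Apart from general higher topos theory and elementary differential topology, the results we quote are the foundational facts $(F1)$--$(F3)$ of Section \ref{sec:schemes} and the textbook facts $(A1)$--$(A3)$ of Section \ref{sec:analysis}.
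\end{rmk}

\subsection{Overview of contents}
\subsubsection*{Section 2}
We recall the foundations, prove that representability is a local question, and prove the criterion for equivalences, Corollary \ref{cor:principle}. Differential equations play no role here.
\subsubsection*{Section 3}
We define moduli problems and describe them in local coordinates. We then invert $\Phi$ on smooth families, in a subsection that involves no derived geometry, and deduce Theorem \ref{thm:main}.

\subsection*{Notation and conventions}
\addcontentsline{toc}{subsection}{\protect\numberline{}Notation and conventions}
\begin{itemize}
\item Manifolds are Hausdorff, second countable, of bounded dimension and without boundary. They form the category $\Mfd$.
\item We follow \cite{HTT} for $\infty$-categories. Sheaves take values in spaces unless we say otherwise, and we identify a scheme with the sheaf that it represents.
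\item For a vector bundle $F$ over a compact manifold $N$, we write $\Gamma(F)$ for the space of smooth sections with the $\cinfty$-topology. For a manifold $T$, a map $t\mapsto u_t$ from $T$ to $\Gamma(F)$ is a \emph{smooth family} if $(t,x)\mapsto u_t(x)$ is smooth. Smooth families in $\R^q\times\Gamma(F)$ are defined componentwise.
\end{itemize}

\section{Preliminaries on derived $\cinfty$-geometry}

\subsection{Derived $\cinfty$-schemes and open substacks}\label{sec:schemes}
A \emph{derived $\cinfty$-ring} is a finite product preserving functor from the category of Cartesian spaces $\R^n$ to spaces. We write $\oinfty$ for the coproduct of such rings. Sifted colimits are computed on underlying spaces, and every derived $\cinfty$-ring is a sifted colimit of the free rings $\cinfty(\R^n)$ \cite[Section 5.5.8]{HTT}. A ring $A$ is \emph{local} if $\pi_0A$ is a local ring with residue field $\R$.

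A \emph{derived locally $\cinfty$-ringed space} $Z$ is a topological space $|Z|$ with a Postnikov complete sheaf $\Of$ of derived $\cinfty$-rings whose stalks $\Of_{Z,z}$ are local. It is \emph{affine} if $|Z|$ is Hausdorff and second countable, its topology is generated by global functions, and $\Of(Z)$ is $\kappa$-compact. As in \cite{Ste24}, $\kappa$ is a fixed large uncountable regular cardinal, chosen so that open subspaces and finite limits inherit the last condition along with the others. A \emph{derived $\cinfty$-scheme} is a derived locally $\cinfty$-ringed space with an open cover by affines. The $\infty$-topos $\dstack$ of \emph{derived $\cinfty$-stacks} consists of the sheaves, for open covers, on the $\infty$-category $\daff$ of affines. We use the following facts.
\begin{enumerate}
\item[$(F1)$] Derived locally $\cinfty$-ringed spaces admit small limits, computed as for ringed spaces. Thus the underlying space of a limit is the limit of the underlying spaces, and the stalk at a point is the colimit of the stalks at its images \cite[Proposition 3.2.11]{Ste23}.
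\item[$(F2)$] Manifolds embed fully faithfully in $\daff$, preserving finite products and transverse pullbacks. Finite limits of manifolds are affine of finite presentation. For every derived locally $\cinfty$-ringed space $Z$ we have $\Hom(Z,\R^n)\simeq\Hom(\cinfty(\R^n),\Of(Z))\simeq\Of(Z)^n$. See \cite{CS19} and \cite[Section 3]{Ste23}.
\item[$(F3)$] On an affine $Z$, the sheaf $\pi_0\Of$ admits partitions of unity \cite[Theorem 4.40]{Joy19}. The $\pi_0\Of$-modules $\pi_n\Of$ therefore have no higher cohomology on any open $U\subset Z$. Climbing the Postnikov tower $\Of(U)\simeq\lim_n(\tau_{\leq n}\Of)(U)$ gives $\pi_n(\Of(U))\cong(\pi_n\Of)(U)$, and hence $\Of_{Z,z}\simeq\colim_{U\ni z}\Of(U)$.
\end{enumerate}

\begin{defn}
For a derived $\cinfty$-stack $\X$, let $|\X|=\pi_0\X(*)$ be its set of \emph{points}. A subset $U\subset|\X|$ is \emph{open} if its preimage in $|Z|$ is open for every map $Z\rightarrow\X$ from an affine. The associated \emph{open substack} $\X_U\subset\X$ consists of the maps $Z\rightarrow\X$ that carry $|Z|$ into $U$.
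\end{defn}
Open substacks are stable under pullback, and those of a scheme are its open subschemes. The space $|\X_U|$ is $U$ with the subspace topology. A map of stacks factors through an open substack if and only if it does so on points. The following gluing statement is standard, and we include a proof for completeness.

\begin{lem}\label{lem:gluing}
A derived $\cinfty$-stack $\X$ in which every point lies in an affine open substack is a derived $\cinfty$-scheme.
\end{lem}
\begin{proof}
Let $\mathcal{B}$ be the poset of open $U\subset|\X|$ such that $\X_U$ is affine. It covers $|\X|$ and is closed under passing to open subsets. The structure sheaves of the $\X_U$ are coherently compatible with restriction, because $U\mapsto\X_U$ is a diagram of open embeddings. By descent they glue to a sheaf on $|\X|$. This gives a derived $\cinfty$-scheme $\Sigma$ with $\Sigma_U\simeq\X_U$, naturally in $U\in\mathcal{B}$.

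For $Z$ affine, the fibre of $\colim_{U\in\mathcal{B}}\X_U(Z)\rightarrow\X(Z)$ over $f$ is the classifying space of the poset of those $U\in\mathcal{B}$ that contain $f(|Z|)$. This poset is closed under binary intersections, so it is empty or contractible. The colimit of presheaves is thus a subpresheaf of $\X$, and every section of $\X$ lies in it locally. Hence $\X\simeq\colim_{\mathcal{B}}\X_U$ in $\dstack$. The same reasoning gives $\Sigma\simeq\colim_{\mathcal{B}}\Sigma_U$, so $\X\simeq\Sigma$.
\end{proof}

\subsection{Stacks determined by smooth germs}
From now on, local rings are assumed to be $\kappa$-compact. This includes the stalks of affines, which are countable colimits of $\kappa$-compact rings by $(F3)$. For a local ring $A$, let $\spec A$ be the one-point affine with structure sheaf $A$, and write $\X(A)$ for $\X(\spec A)$.

\begin{lem}\label{lem:sifted}
Every local ring $A$ is a sifted colimit of rings of germs $\Of_{\R^n,x}$.
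\end{lem}
\begin{proof}
Write $A$ as a sifted colimit of free rings $\cinfty(\R^{n_i})$. For every derived locally $\cinfty$-ringed space $Z$, fact $(F2)$ gives
\[ \Hom(Z,\spec A)\simeq\Hom(A,\Of(Z))\simeq\lim_i\Hom(Z,\R^{n_i}). \]
So $\spec A\simeq\lim_i\R^{n_i}$. Now compute the stalk of this limit using $(F1)$.
\end{proof}

\begin{defn}\label{defn:germinal}
A derived $\cinfty$-stack $\X$ is \emph{germinal} if it satisfies the following conditions.
\begin{enumerate}
\item[$(G1)$] For every affine $Z$, the sheaf $U\mapsto\X(U)$ on $|Z|$ is hypercomplete.
\item[$(G2)$] For every affine $Z$ and every $z\in|Z|$, the map $\colim_{U\ni z}\X(U)\rightarrow\X(\Of_{Z,z})$ is an equivalence.
\item[$(G3)$] If a local ring $A$ is a sifted colimit of local rings $A_i$, then $\colim_i\X(A_i)\rightarrow\X(A)$ is an equivalence.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:germinal}
\begin{enumerate}[$(1)$]
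\item Finite products, retracts and open substacks of germinal stacks are germinal.
\item A map $f:\X\rightarrow\X'$ between germinal stacks is an equivalence if $\X(T)\rightarrow\X'(T)$ is an equivalence for every manifold $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Hypercomplete sheaves are stable under limits, retracts and subobjects, which settles $(G1)$ in all three cases of $(1)$. Conditions $(G2)$ and $(G3)$ pass to retracts, and they pass to finite products because these commute with sifted colimits of spaces. For an open substack $\X_V$, note that the maps in $(G2)$ and $(G3)$ for $\X$ lie over the set $|\X|$, by evaluation at $z$ or at the point of $\spec A$. The corresponding maps for $\X_V$ are their restrictions over $V$. In the case of $(G2)$ this holds because a map that carries $z$ into $V$ carries a neighbourhood of $z$ into $V$.

We prove $(2)$. By $(G2)$ for $Z=\R^n$, the map $f$ is an equivalence on the rings $\Of_{\R^n,x}$. By $(G3)$ and Lemma \ref{lem:sifted}, it is an equivalence on all local rings. By $(G2)$ again, for each affine $Z$ it induces a stalkwise equivalence of sheaves on $|Z|$. Such a map is $\infty$-connective \cite[Lemma A.3.9]{HA}, so it is an equivalence by $(G1)$.
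\end{proof}

For a vector bundle $F$ over a manifold $N$, let $\Sec(F)$ be the derived $\cinfty$-stack $Z\mapsto\Hom_{/N}(Z\times N,F)$. By $(F2)$, its value on a manifold $T$ is the set of smooth families of sections parametrized by $T$.

\begin{prop}\label{prop:sections}
If $N$ is compact, then $\Sec(F)$ is germinal. In particular, taking $N$ to be a point, $\R^q$ is germinal.
\end{prop}
\begin{proof}
The bundle $F$ is a retract of a trivial bundle. By Lemma \ref{lem:germinal} we may assume that it is the trivial line bundle, so that $\Sec(F)(Z)=\Of(Z\times N)$. The sheaf $U\mapsto\Of(U\times N)$ on $|Z|$ is the limit of the truncated sheaves $U\mapsto(\tau_{\leq n}\Of)(U\times N)$, which proves $(G1)$.

The ring $\Of(Z\times N)$ is a connective $\cinfty(N)$-module, naturally in $Z$. Sifted colimits of connective modules are computed on underlying spaces, so the maps in $(G2)$ and $(G3)$ are maps of $\cinfty(N)$-modules. Since $N$ is compact, every maximal ideal of $\cinfty(N)$ is the ideal $\m_y$ of functions vanishing at a point $y$. Localization commutes with homotopy groups, so it suffices to show that both maps become equivalences after localizing at each $\m_y$.

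For every affine $Z$, we claim that restriction induces an equivalence
\begin{equation}\label{eq:localize}
\Of(Z\times N)_{\m_y}\overset{\simeq}{\longrightarrow}\colim_{V\ni y}\Of(Z\times V).
\end{equation}
By $(F3)$, the assignment $\mathcal{M}(V)=\pi_n(\Of(Z\times V))$ is an ordinary sheaf of $\cinfty_N$-modules, and on $\pi_n$ the map \eqref{eq:localize} is the map $\mathcal{M}(N)_{\m_y}\rightarrow\mathcal{M}_y$ to the stalk. It is surjective because a local section can be multiplied by a bump function equal to $1$ near $y$ and extended by zero. It is injective because a section that vanishes near $y$ is annihilated by such a bump function. This proves the claim.

Localization also commutes with colimits. By \eqref{eq:localize}, the localization of the map in $(G2)$ is therefore the map of stalks
\[ \Of_{Z\times N,(z,y)}\longrightarrow\Of_{\spec\Of_{Z,z}\times N,\,y}, \]
which $(F1)$ identifies with the identity of $\Of_{Z,z}\oinfty\Of_{N,y}$. In the same way, the localization of the map in $(G3)$ is
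\[ \colim_i\,(A_i\oinfty\Of_{N,y})\longrightarrow A\oinfty\Of_{N,y}. \]
This is an equivalence because the coproduct with a fixed object preserves sifted colimits.
\end{proof}

\begin{cor}\label{cor:principle}
Let $F$ and $E$ be vector bundles over a compact manifold. Let $U\subset\R^q\times\Gamma(F)$ and $V\subset\R^r\times\Gamma(E)$ be open in the $\cinfty$-topology.
\begin{enumerate}[$(1)$]
\item The sets $U$ and $V$ define open substacks $\mathbf{U}\subset\R^q\times\Sec(F)$ and $\mathbf{V}\subset\R^r\times\Sec(E)$.
\item Let $\Phi:\mathbf{U}\rightarrow\mathbf{V}$ be a map of derived $\cinfty$-stacks. Suppose that for every manifold $T$, composition with the map on points $U\rightarrow V$ is a bijection between smooth families $T\rightarrow U$ and smooth families $T\rightarrow V$. Then $\Phi$ is an equivalence.
\end{enumerate}
\end{cor}
\begin{proof}
For $(1)$, we must show that a map $u:Z\rightarrow\Sec(F)$ from an affine induces a continuous map $|Z|\rightarrow\Gamma(F)$. Fix $z\in|Z|$. By Lemma \ref{lem:sifted} and $(G3)$, the restriction of $u$ to $\spec\Of_{Z,z}$ factors through some $\spec\Of_{\R^n,x}$. By $(G2)$, it then factors through a smooth family $w:T\rightarrow\Sec(F)$, with $T$ an open neighbourhood of $x$ in $\R^n$. The map $\spec\Of_{Z,z}\rightarrow T$ is given by $n$ germs of functions, so it extends to a map $g$ from a neighbourhood of $z$ to $T$. By $(G2)$ once more, $u\simeq w\circ g$ near $z$. Both $w$ and $g$ are continuous on points, so $u$ is too.

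For $(2)$, a smooth family is determined by its values at points, so the hypothesis says that $\mathbf{U}(T)\rightarrow\mathbf{V}(T)$ is a bijection. Now apply Proposition \ref{prop:sections} and Lemma \ref{lem:germinal}.
\end{proof}

\section{Elliptic moduli problems}

\subsection{Families of sections and of equations}\label{sec:problems}
We recall the definitions of \cite{Ste24} and translate them into ordinary differential geometry. A \emph{smooth stack} is an object of $\shv(\Mfd)$. It is regarded as a derived $\cinfty$-stack through the colimit preserving functor $\shv(\Mfd)\rightarrow\dstack$ that extends $\Mfd\subset\daff$. A map $Y\rightarrow S$ of smooth stacks is \emph{submersive} if for every manifold $T$ over $S$, the pullback $Y_T\rightarrow T$ in $\shv(\Mfd)$ is a submersion of manifolds. An \emph{$S$-family of manifolds} is a submersive map $M\rightarrow S$; it is \emph{proper} if every $M_T\rightarrow T$ is proper. An \emph{$S$-family of submersions} is a further submersive map $Y\rightarrow M$, and in that case $Y\rightarrow S$ is submersive too. The next lemma is needed only to reduce to the case where $S$ is a manifold.

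\begin{lem}\label{lem:basechange}
Let $Y\rightarrow S$ be a submersive map of smooth stacks. For every manifold $T$ over $S$, the manifold $Y_T$ is also the pullback $T\times_SY$ in $\dstack$. Moreover, every map from an affine to $S$ factors locally through such a $T$.
\end{lem}
\begin{proof}
We have $S\simeq\colim_{T\rightarrow S}T$ and $Y\simeq\colim_{T\rightarrow S}Y_T$ in $\shv(\Mfd)$, and hence in $\dstack$. For a map $T'\rightarrow T$ over $S$, the pullback $Y_{T'}=T'\times_TY_T$ is transverse, so it remains a pullback in $\dstack$ by $(F2)$. The first claim now follows from descent \cite[Theorem 6.1.3.9]{HTT}. The second holds because $\coprod T\rightarrow S$ is an effective epimorphism \cite[Lemma 6.2.3.13]{HTT}.
\end{proof}

The \emph{Weil restriction} $\Res_{M/S}(Y)$ is the derived $\cinfty$-stack over $S$ defined by
\[ \Hom_{/S}(Z,\Res_{M/S}(Y))\simeq\Hom_{/M}(Z\times_SM,Y). \]
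If $S$ is a manifold, let $(M/S)^{(k)}$ be the spectrum of $\cinfty(M\times_SM)/I^{k+1}$, where $I$ is the ideal of the diagonal, and let $\pi_1,\pi_2$ be its two projections to $M$. For general $S$, the stack $(M/S)^{(k)}$ is defined by descent, so that it pulls back to $(M_T/T)^{(k)}$ over each manifold $T$. For $Z\rightarrow M$, form $Z^{(k)}=Z\times_M(M/S)^{(k)}$ using $\pi_2$, and regard it as an object over $M$ using $\pi_1$. The \emph{jet stack} is defined by
\[ \Hom_{/M}(Z,J^k_{M/S}(Y))\simeq\Hom_{/M}(Z^{(k)},Y). \]
Restricting sections along $\pi_1$ gives the \emph{prolongation} $j^k:\Res_{M/S}(Y)\rightarrow\Res_{M/S}(J^k_{M/S}(Y))$.

\begin{defn}
A \emph{differential moduli problem} $\E$ over $M\rightarrow S$ consists of $S$-families of submersions $X,Y_1,Y_2$ over $M$ and maps $\mathcal{P}_i:J^k_{M/S}(Y_i)\rightarrow X$ over $M$, for $i=1,2$. We put $P_i=\Res_{M/S}(\mathcal{P}_i)\circ j^k$ and define $\Sol(\E)$ by the pullback \eqref{eq:sol}.
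\end{defn}
By Lemma \ref{lem:basechange} and the universal properties above, $\E$ restricts to a problem $\E_T$ over each manifold $T\rightarrow S$, and $\Sol(\E_T)\simeq T\times_S\Sol(\E)$. All that we need to know about the maps $P_i$ is their effect on points.

\begin{lem}\label{lem:jets}
Let $S$ be a manifold, let $X$ and $Y$ be $S$-families of submersions over $M$, and let $P$ be induced by a map $\mathcal{P}:J^k_{M/S}(Y)\rightarrow X$ over $M$. Let $J$ be the ordinary manifold of $k$-jets of local sections of the maps $Y_s\rightarrow M_s$, for $s\in S$. There is a smooth map $p:J\rightarrow X$ over $M$ such that $P(s,\sigma)(x)=p(j^k_x\sigma)$ for every section $\sigma$ of $Y_s\rightarrow M_s$ and every $x\in M_s$.
\end{lem}
\begin{proof}
A local section $\sigma$ near $x\in M_s$ determines a point $[\sigma]_x$ of $J^k_{M/S}(Y)$, namely its composite with $\pi_1:\{x\}^{(k)}\rightarrow M_s$. For global $\sigma$ we have $P(s,\sigma)(x)=\mathcal{P}([\sigma]_x)$ by definition.

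Choose functions $x_1,\dots,x_d$ on $M$ that restrict to coordinates on $M_s$ centred at $x$. The differences $\pi_1^*x_i-\pi_2^*x_i$ lie in $I$, so they define a map from $(M/S)^{(k)}$ to $D=\spec(\cinfty(\R^d)/\m_0^{k+1})$. Since $\pi_2$ is constant on $\{x\}^{(k)}$, the map $\pi_1:\{x\}^{(k)}\rightarrow M_s$ factors through the map $D\rightarrow M_s$ given by the coordinates. Hence $[\sigma]_x$ depends only on the ordinary jet $j^k_x\sigma$, and $p(j^k_x\sigma)=\mathcal{P}([\sigma]_x)$ is a well defined map of sets.

To see that $p$ is smooth, work in coordinates adapted to $Y\rightarrow M\rightarrow S$. For a small open $T\subset J$, Taylor polynomials give a smooth map $\tau$ over $M$, from a neighbourhood of the graph of $T\rightarrow M$ in $T\times_SM$ to $Y$, such that $\tau(t,-)$ represents the jet $t$. Restricting $\tau$ to $T^{(k)}$ gives a map $T\rightarrow J^k_{M/S}(Y)$. Its composite with $\mathcal{P}$ is a map of manifolds that agrees with $p$ on points.
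\end{proof}

Thus on points the $P_i$ are ordinary nonlinear differential operators, and they have linearizations $DP_i$.

\begin{defn}
The problem $\E$ is \emph{elliptic} if for every point $s$ of $S$ and all sections $\sigma_1,\sigma_2$ over $M_s$ with $P_1(s,\sigma_1)=P_2(s,\sigma_2)$, the linear operator
\[ (\xi_1,\xi_2)\longmapsto DP_1(s,\sigma_1)\xi_1-DP_2(s,\sigma_2)\xi_2 \]
is elliptic, meaning that its symbol of order $k$ is invertible at all nonzero covectors.
\end{defn}

Our last preparation replaces submersions by vector bundles.

\begin{lem}\label{lem:chart}
Let $S$ and $N$ be manifolds with $N$ compact, and put $M=S\times N$. Let $Y\rightarrow M$ be a submersion, let $\sigma$ be a section over $\{s_0\}\times N$, and let $F=\sigma^*(TY/M)$ be the vertical tangent bundle along $\sigma$.
\begin{enumerate}[$(1)$]
\item Some open neighbourhood $Y'$ of $\sigma(N)$ admits an open embedding $\psi:Y'\rightarrow S\times F$ over $M$ that carries $\sigma$ to the zero section and whose vertical derivative along $\sigma$ is the identity.
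\item The stack $\Res_{M/S}(Y')$ is an open substack of both $\Res_{M/S}(Y)$ and $\Res_{M/S}(S\times F)\simeq S\times\Sec(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
Embed $Y$ in some $\R^r$. This makes each $F_x$ a subspace of $\R^r$, with orthogonal projection $\Pi_x:\R^r\rightarrow F_x$. For $y\in Y$ over $(s,x)$, put
\[ \psi(y)=\big(s,\ \Pi_x(y-\sigma(x))\big). \]
This is a map of submersions over $M$ whose vertical derivative along $\sigma$ is the identity. So it is a local diffeomorphism at each point of the compact set $\sigma(N)$. It is injective on that set, and hence an open embedding on a neighbourhood of it.

For $(2)$, consider a map $Z\times N\rightarrow Y$ with $Z$ affine. Since $N$ is compact, the set of $z\in|Z|$ for which $\{z\}\times N$ is carried into $Y'$ is open. The map factors through $Y'$ precisely when this set is all of $|Z|$. The same argument applies with $S\times F$ in place of $Y$.
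\end{proof}

\subsection{The inverse function theorem for smooth families}\label{sec:analysis}
Let $F$ and $E$ be vector bundles over a compact manifold $N$. For a manifold $T$, a \emph{$T$-family of operators} is a collection of maps $P_t(u)=p(t,j^ku)$, where $p:T\times J^kF\rightarrow E$ is a smooth map over $N$ and $J^kF$ is the ordinary jet bundle. Fix one integer $l>\dim N/2$ and consider the $L^2$ Sobolev spaces
\[ H_F=H^{k+l}(F),\qquad H_E=H^l(E). \]
Smooth sections are dense in these spaces, smooth families are smooth maps into them, and there are continuous inclusions $H_F\subset C^k(F)$ and $H_E\subset C^0(E)$. We use the following facts.
\begin{enumerate}
\item[$(A1)$] A $T$-family of operators extends, by the same formula, to a smooth map $T\times H_F\rightarrow H_E$. At a smooth section $u$, its derivative $DP_t(u)$ in the second variable extends the linearization \cite[Sections 9 and 11]{Pal68}.
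\item[$(A2)$] A linear elliptic operator of order $k$ with smooth coefficients is Fredholm from $H_F$ to $H_E$ \cite[Theorem 19.2.1]{Hor85}.
\item[$(A3)$] A smooth map between open subsets of Hilbert spaces is a diffeomorphism near any point where its derivative is invertible. It has a smooth left inverse near any point where its derivative is injective with closed image \cite[Chapter I, Section 5]{Lan99}.
\end{enumerate}
The next lemma gives smoothness in the parameters and on $N$ at the same time. The idea is to treat the point of $N$ as one more parameter.

\begin{lem}\label{lem:regularity}
Let $P$ be a $T$-family of operators and let $t\mapsto u_t$ be a smooth map $T\rightarrow H_F$. Suppose that $P_t(u_t)=0$ and that $DP_t(u_t)$ is Fredholm for all $t$. Then $(t,x)\mapsto u_t(x)$ is smooth.
\end{lem}
\begin{proof}
Fix $(t_0,x_0)\in T\times N$. Choose vector fields $\xi_1,\dots,\xi_d$ on $N$ that form a basis at $x_0$, and for $a\in\R^d$ let $\varphi_a$ be the time one flow of $\sum a_i\xi_i$. Then $a\mapsto\varphi_a(x_0)$ is a local diffeomorphism at $0$. Parallel transport along the flow lines, for some connection on $F$, gives isomorphisms $\tau_a(x):F_{\varphi_a(x)}\rightarrow F_x$ that depend smoothly on $(a,x)$. Put
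\[ (\rho_au)(x)=\tau_a(x)\,u(\varphi_a(x)), \]
and define $\rho_a$ on sections of $E$ in the same way. Note that $\rho_0$ is the identity. By the chain rule, $Q_{t,a}=\rho_a\circ P_t\circ\rho_a^{-1}$ is a $(T\times\R^d)$-family of operators, and this formula for $Q_{t,a}$ is valid on $C^k$ sections. The sections $v_{t,a}=\rho_au_t$ have three properties.
\begin{enumerate}[$(i)$]
\item They satisfy $Q_{t,a}(v_{t,a})=0$.
\item The map $(t,a)\mapsto v_{t,a}\in H_F$ is continuous. Indeed, the operators $\rho_a$ are bounded on $H_F$ locally uniformly in $a$, and $a\mapsto\rho_aw$ is continuous for $w$ in the dense subspace $\Gamma(F)$.
\item For $e\in\Gamma(F)$, the $L^2$ pairing $\langle v_{t,a},e\rangle$ is a smooth function of $(t,a)$. Indeed, it equals $\langle u_t,\rho_a^{\dagger}e\rangle$ for the $L^2$ adjoint $\rho_a^{\dagger}$, and $a\mapsto\rho_a^{\dagger}e$ is a smooth family by the change of variables formula.
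\end{enumerate}
The kernel of $DP_{t_0}(u_{t_0})$ is finite dimensional, so we can choose $e_1,\dots,e_r\in\Gamma(F)$ such that the map $\mu(v)=(\langle v,e_i\rangle)_{i}$ is injective on it. By $(A1)$, the map
\[ G(t,a,v)=\big(t,\ a,\ \mu(v),\ Q_{t,a}(v)\big) \]
is smooth. Its derivative at $(t_0,0,u_{t_0})$ is injective and Fredholm, so $G$ has a smooth left inverse $\Psi$ near this point by $(A3)$. By $(i)$ and $(ii)$, for $(t,a)$ near $(t_0,0)$ we have
\[ (t,a,v_{t,a})=\Psi\big(t,a,\mu(v_{t,a}),0\big). \]
The right side is smooth in $(t,a)$ by $(iii)$. Evaluation at $x_0$ is a bounded linear map on $H_F$, so $v_{t,a}(x_0)=\tau_a(x_0)\,u_t(\varphi_a(x_0))$ is smooth in $(t,a)$ near $(t_0,0)$. This says that $u_t(x)$ is smooth near $(t_0,x_0)$.
\end{proof}

\begin{prop}\label{prop:ift}
Let $S$ be an open subset of a Cartesian space and let $P$ be an $S$-family of operators. Suppose that $P_{s_0}(0)=0$ and that $L=DP_{s_0}(0)$ is elliptic. Then there exist
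\begin{enumerate}[$(1)$]
\item a map $\lambda:\Gamma(F)\rightarrow\R^n$ with components $u\mapsto\alpha_i(u(x_i))$, where $x_i\in N$ and $\alpha_i\in F_{x_i}^{\vee}$,
\item a linear map $\iota:\R^m\rightarrow\Gamma(E)$,
\item open sets $U\subset S\times\Gamma(F)\times\R^m$ and $V\subset S\times\R^n\times\Gamma(E)$ with $(s_0,0,0)\in U$,
\end{enumerate}
such that $\Phi(s,u,c)=(s,\lambda u,P_s(u)-\iota c)$ carries $U$ to $V$ and induces a bijection between smooth families $T\rightarrow U$ and smooth families $T\rightarrow V$, for every manifold $T$. The set $U$ can be chosen inside any given $C^k$-neighbourhood of $(s_0,0,0)$.
\end{prop}
\begin{proof}
By $(A2)$, the operator $L:H_F\rightarrow H_E$ is Fredholm. The functionals $u\mapsto\alpha(u(x))$ separate the elements of $\ker L$, so we can choose $\lambda$ to restrict to an isomorphism $\ker L\cong\R^n$. Since $\Gamma(E)$ is dense in $H_E$, we can choose $\iota$ to induce an isomorphism $\R^m\cong\mathrm{coker}\,L$. Then $(u,c)\mapsto(\lambda u,Lu-\iota c)$ is invertible, so the smooth map
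\[ \Phi:S\times H_F\times\R^m\longrightarrow S\times\R^n\times H_E \]
has invertible derivative at $(s_0,0,0)$. By $(A3)$, it restricts to a diffeomorphism $\widetilde{U}\rightarrow\widetilde{V}$ of open sets, where $\widetilde{U}$ is an arbitrarily small neighbourhood of $(s_0,0,0)$. At each point of $\widetilde{U}$ the operator $DP_s(u)$ is Fredholm, since it is obtained from the invertible operator $D\Phi$ by discarding finite dimensional summands of the source and target.

Let $U\subset\widetilde{U}$ and $V\subset\widetilde{V}$ be the subsets on which the section is smooth. Clearly $\Phi$ maps smooth families in $U$ injectively to smooth families in $V$. Conversely, a smooth family $(s_t,b_t,f_t)$ in $V$ is a smooth map $T\rightarrow\widetilde{V}$, so its preimage $(s_t,u_t,c_t)$ is a smooth map $T\rightarrow\widetilde{U}$. Lemma \ref{lem:regularity}, applied to the $T$-family of operators $u\mapsto P_{s_t}(u)-\iota c_t-f_t$, shows that this preimage is a smooth family in $U$.
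\end{proof}

\subsection{Proof of the representability theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We will prove the following assertion.
\begin{enumerate}
\item[$(*)$] If $S$ is a manifold, then every point of $\Sol(\E)$ lies in an open substack that is equivalent over $S$ to the derived zero locus of a smooth map $\chi:B\rightarrow\R^m$, with $B$ open in $S\times\R^n$.
\end{enumerate}
Grant $(*)$, and let $Z\rightarrow S$ be as in the theorem. By Lemma \ref{lem:basechange}, $Z$ is covered by open subschemes $Z'$ on which the map to $S$ factors through a manifold $T$. Applying $(*)$ to $\E_T$, we cover $Z'\times_S\Sol(\E)\simeq Z'\times_T\Sol(\E_T)$ by derived zero loci of maps $Z'\times_TB\rightarrow\R^m$. Here $Z'\times_TB$ is open in $Z\times\R^n$. These zero loci are affine, and they are quasi-smooth and of finite presentation over $Z$ by their very description. The theorem then follows from Lemma \ref{lem:gluing}.

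To prove $(*)$, fix a solution $(s_0,\sigma_1,\sigma_2)$, and let $\sigma$ be the common image of $\sigma_1$ and $\sigma_2$. By Ehresmann's theorem, we may shrink $S$ so that it is open in a Cartesian space and $M=S\times N$ with $N$ compact. We write $\Res$ for $\Res_{M/S}$.

\medskip\noindent\emph{Step 1: the solution stack is locally the fibre of one operator.}
Apply Lemma \ref{lem:chart} to $\sigma_1$, $\sigma_2$ and $\sigma$. This gives neighbourhoods $Y_1'$, $Y_2'$ and $X'$, which are open in $S\times F_1$, $S\times F_2$ and $S\times E$ for vector bundles $F_1,F_2,E$ over $N$. Put
\[ W_i=\Res(Y_i')\cap P_i^{-1}(\Res(X')),\qquad W=W_1\times_SW_2,\qquad F=F_1\oplus F_2, \]
so that $W$ is an open substack of $S\times\Sec(F)$. The inclusions of $\Res(X')$ into $\Res(X)$ and into $S\times\Sec(E)$ are monomorphisms. Hence the open substack $W_1\times_{\Res(X)}W_2$ of $\Sol(\E)$, which contains our solution, is equivalent to $W_1\times_{S\times\Sec(E)}W_2$. The diagonal of $\Sec(E)$ is the fibre over $0$ of the subtraction map, so this stack is in turn the fibre over $0$ of
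\[ P=P_1-P_2:W\longrightarrow\Sec(E). \]
Our solution corresponds to the point $(s_0,0)$ of $W$.

By Lemma \ref{lem:jets}, there are an open neighbourhood $O\subset S\times J^kF$ of the zero section over $s_0$ and a smooth map $p:O\rightarrow E$ over $N$ with the following properties: a pair $(s,u)$ is a point of $W$ precisely when $(s,j^ku)$ takes values in $O$, and in that case $P(s,u)=p(s,j^ku)$. Multiply $p$ by a cutoff function that is supported in $O$ and equal to $1$ near the zero section over $s_0$. The result is an $S$-family of operators that agrees with $P$ on the points of a $C^k$-neighbourhood of $(s_0,0)$ contained in $|W|$. Its linearization at $(s_0,0)$ is elliptic by hypothesis.

\medskip\noindent\emph{Step 2: a change of coordinates.}
Apply Proposition \ref{prop:ift} to this family, choosing $U$ inside the product of that $C^k$-neighbourhood with $\R^m$. Let $\mathbf{U}\subset W\times\R^m$ and $\mathbf{V}\subset S\times\R^n\times\Sec(E)$ be the open substacks given by part $(1)$ of Corollary \ref{cor:principle}. Restriction to the points $x_i$ makes $\lambda$ a map of stacks $\Sec(F)\rightarrow\R^n$. The map $\iota$ is a smooth family, that is, a map of stacks $\R^m\rightarrow\Sec(E)$. Writing $s$ and $c$ for the projections of $\mathbf{U}$ to $S$ and $\R^m$, we obtain a map of derived $\cinfty$-stacks over $S$,
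\[ \Phi=(s,\ \lambda,\ P-\iota c):\mathbf{U}\longrightarrow\mathbf{V}. \]
On points it is the map of Proposition \ref{prop:ift}. By part $(2)$ of Corollary \ref{cor:principle}, it is an equivalence.

\medskip\noindent\emph{Step 3: reading off the chart.}
We compute the fibre $K$ over $(0,0)$ of the map
\[ (P-\iota c,\ c):\mathbf{U}\longrightarrow\Sec(E)\times\R^m \]
in two ways. The fibre of $c$ over $0$ is an open substack $W'\subset W$ containing $(s_0,0)$, and $P-\iota c$ restricts to $P$ on it. So $K$ is the fibre of $P|_{W'}$ over $0$, which by Step 1 is an open substack of $\Sol(\E)$ containing our solution.

On the other hand, $\Phi$ identifies the fibre of $P-\iota c$ over $0$ with the fibre of the projection $\mathbf{V}\rightarrow\Sec(E)$. The latter is the open submanifold
\[ B=\{(s,b)\in S\times\R^n;\ (s,b,0)\in V\}. \]
The restriction of $c$ to this fibre is a map of manifolds $\chi:B\rightarrow\R^m$, and $K$ is its derived zero locus. All these identifications are over $S$, which proves $(*)$.
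\end{proof}

\end{document}
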